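\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{maincorollary}[mainresult]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}

\title[Modifications of $\PP^n$ without PSC K\"ahler metrics]{Modifications of Projective Space without Positive Scalar Curvature K\"ahler Metrics}
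\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact complex surface with a K\"ahler metric of positive total scalar curvature also has one of positive scalar curvature. We show that this fails in every dimension \(n\geq3\). We construct a smooth projective modification of \(\PP^n\), centered at one point, on which every K\"ahler metric, in every class, has negative scalar curvature somewhere. The proof uses the prescribed scalar curvature measure equation to reduce to circle-invariant metrics, and a flop to keep the whole K\"ahler cone in the range of an obstruction for such metrics. As a consequence, we obtain a modification of \(\CC^n\) with no asymptotically Euclidean K\"ahler metric of nonnegative scalar curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Total and pointwise positivity}

Let \(X\) be a compact K\"ahler manifold of dimension \(n\). We normalize the scalar curvature by \(\Scal(\omega)\,\omega^n=n\Ric(\omega)\wedge\omega^{n-1}\), so that its integral is \(2\pi n\,c_1(X)\cdot[\omega]^{n-1}\). Consider three properties of \(X\):
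\begin{enumerate}
\item[(P)] \(X\) has a K\"ahler metric of positive scalar curvature (PSC);
\item[(T)] \(X\) has a K\"ahler metric of positive total scalar curvature;
\item[(U)] \(X\) is uniruled.
\end{enumerate}
Clearly (P) implies (T). Property (T) prevents \(K_X\) from being pseudoeffective, so it implies (U) by Boucksom--Demailly--P\u aun--Peternell \cite{BDPP} and Ou \cite{Ou}. For surfaces the three properties coincide, by work of Yau \cite{Yau} completed by Brown \cite{Brown}. Yang and Brown proposed that this picture should extend to all dimensions; see the account in \cite{MY}.

Recently Sha--Wang \cite{SWtotal} showed that (U) does not imply (T). In their examples PSC is excluded by the sign of an intersection number. This leaves the other implication, which to our knowledge has been open in every dimension \(n\geq3\).

\begin{question}\label{q:main}
Does a compact K\"ahler manifold with a K\"ahler metric of positive total scalar curvature admit a PSC K\"ahler metric, possibly in another class?
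\end{question}

An individual class can have positive total scalar curvature and contain no PSC metric. Sha \cite{ShaSurf} found such classes on ruled surfaces, but those surfaces carry PSC metrics in other classes. Question~\ref{q:main} asks whether one can always escape by moving in the K\"ahler cone.

Modifications are a natural test, since (T) passes from a manifold to any K\"ahler modification of it. Property (P) passes to blow-ups of points \cite{Brown}, and blow-ups along submanifolds are studied in \cite{MY,SWblow}. Our main result answers Question~\ref{q:main} negatively and shows that (P) does not pass to general modifications, even of projective space.

\begin{mainresult}\label{thm:main}
For every \(n\geq3\), there are a smooth projective \(n\)-fold \(X\) and a birational morphism \(\pi:X\to\PP^n\), which is an isomorphism over the complement of one point, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
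\item every K\"ahler class sufficiently close to \(\pi^*c_1(\mathcal O(1))\) has positive total scalar curvature;
\item every K\"ahler metric on \(X\) has negative scalar curvature at some point.
\end{enumerate}
The manifold \(X\) is obtained from \(\PP^n\) by blow-ups along smooth centers followed by one flop. For \(n=3\), this is the Atiyah flop of a single curve.
\end{mainresult}

By the result for surfaces, the range \(n\geq3\) is optimal.

\subsection{An obstruction from circle actions}

Let \(X\) be a compact K\"ahler manifold of dimension \(n=m+1\) with a holomorphic \(\CC^*\)-action. We assume that the action is \emph{semi-free}, that is, free outside its fixed locus, and that its source is a divisor \(S\). For a K\"ahler class \(\alpha\), choose an \(S^1\)-invariant representative, with moment map \(\mu\geq0\) vanishing on \(S\). For a regular value \(x\), let \(Y_x=\mu^{-1}(x)/S^1\) be the reduced space and \(\omega_x\) its K\"ahler class. Put \(Y_0=S\) and \(\omega_0=\alpha|_S\), and define
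\begin{equation}\label{eq:Q}
v(x):=\omega_x^m,
\qquad
Q_\alpha(c):=c\,v(0)+m\int_0^c(c-x)\,c_1(Y_x)\cdot\omega_x^{m-1}\,dx.
\end{equation}
These quantities depend only on \(\alpha\).

\begin{mainresult}\label{thm:obstruction}
Suppose that \(Q_\alpha(c)<0\) for some \(0<c<\max\mu\). Then every K\"ahler metric \(\omega\in\alpha\), invariant or not, satisfies
\[
\min_X\Scal(\omega)\leq\frac{2\pi\,Q_\alpha(c)}{\int_0^c(c-x)\,v(x)\,dx}<0.
\]
\end{mainresult}

For invariant metrics this is an integration by parts, modeled on the momentum construction of Hwang--Singer \cite{HS}. The function \(Q_\alpha\) is a relative of the slope of Ross--Thomas \cite{RT}; for the relation between PSC and K-stability in a fixed class, see \cite{ShaShift}.

The passage to arbitrary metrics rests on the idea of Sha \cite{Sha} to prescribe the scalar curvature \emph{measure} \(\Scal(\omega)\,\omega^n\). Scalar curvature is nonlinear in \(\omega\), so one cannot simply average a PSC metric over a group. One can, however, average its scalar curvature measure, and Sha's theorem turns the average back into a metric.

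To prove Theorem~\ref{thm:main}, we must make \(Q_\alpha\) negative somewhere for all \(\alpha\) at once. A first group of blow-ups creates a range of levels on which \(c_1(Y_x)\cdot\omega_x^{m-1}\) becomes very negative. By itself this does not suffice, because the K\"ahler class can make that range short. A second group of blow-ups and the flop remove this freedom. They force the length of the range to be comparable to the size of the source, or larger.

\subsection{Asymptotically Euclidean metrics}

The obstruction depends only on the part of the class supported over the center of \(\pi\), so it has a noncompact counterpart. Take the center to be \(0\in\CC^n\subset\PP^n\), and put \(X^\circ=\pi^{-1}(\CC^n)\). We call a K\"ahler metric on \(X^\circ\) \emph{asymptotically Euclidean} if, outside a compact set, it equals \(\ddbar(|z|^2+\phi)\) with \(|\nabla^j\phi|=o(|z|^{2-j})\) for \(0\leq j\leq4\). Scalar-flat metrics of this kind exist on the blow-up of \(\CC^n\) at a point; see \cite{AR} for these and related examples.

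\begin{maincorollary}\label{cor:AE}
The manifold \(X^\circ\) admits asymptotically Euclidean K\"ahler metrics, and each of them has negative scalar curvature at some point. In particular, no K\"ahler class on \(X^\circ\) contains a scalar-flat one.
\end{maincorollary}

We do not know whether every compact K\"ahler manifold of dimension at least three has a K\"ahler modification with property (ii).

\subsection*{Organization of the paper}

Section~\ref{sec:circle} symmetrizes PSC metrics and proves Theorem~\ref{thm:obstruction}. Section~\ref{sec:construction} constructs \(X\) and shows that it is projective. Section~\ref{sec:classes} estimates \(Q_\alpha\) on the whole K\"ahler cone and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:AE}.

\section{The scalar curvature measure and circle actions}
\label{sec:circle}

In this section, we prove Theorem~\ref{thm:obstruction}.

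\subsection{Invariant PSC metrics}

We use the following part of the main theorem of \cite{Sha}.

\begin{theorem}[Sha]\label{thm:Sha}
Let \(\alpha\) be a K\"ahler class on a compact \(n\)-dimensional manifold, and suppose that \(\alpha\) contains a PSC metric. For every smooth positive volume form \(\Omega\) of mass \(2\pi n\,c_1\cdot\alpha^{n-1}\), there is exactly one K\"ahler metric \(\omega\in\alpha\) with \(\Scal(\omega)\,\omega^n=\Omega\).
\end{theorem}

\begin{corollary}\label{cor:invariant}
If \(S^1\) acts holomorphically and \(\alpha\) contains a PSC metric, then \(\alpha\) contains an \(S^1\)-invariant PSC metric.
\end{corollary}

\begin{proof}
Let \(\Omega\) be the \(S^1\)-average of the scalar curvature measure of a PSC metric in \(\alpha\). It is smooth and positive, and it has the required mass. The corresponding metric \(\omega\) is PSC. For \(\tau\in S^1\), the metric \(\tau^*\omega\) lies in \(\alpha\) and solves the same equation, so \(\tau^*\omega=\omega\).
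\end{proof}

\subsection{Reduced spaces}

Assume that the action is as in Theorem~\ref{thm:obstruction}. Let \(\xi\) generate \(S^1=\RR/\mathbb Z\), and let \(\omega\) be invariant, with \(\iota_\xi\omega=-d\mu\). For a point \(p\), write \(p_-\) and \(p_+\) for the limits of \(\tau\cdot p\) as \(\tau\to0\) and \(\tau\to\infty\).

Let \(u\in H^2_{S^1}(X,\RR)\) be the class of the constant \(1\) in the Cartan model. For any \(\alpha\in H^2(X,\RR)\) considered below, let \(\widetilde\alpha\) be its equivariant lift that vanishes at the points of \(S\). At a point of a fixed component, \(\widetilde\alpha\) is a multiple of \(u\). We call this multiple the \emph{level} of the component. If \(\alpha=[\omega]\), the level is the value of \(\mu\). An invariant divisor also has a canonical equivariant class, which vanishes off its support; that of \(S\) equals \(-u\) at the points of \(S\).

We recall three standard facts; see \cite{DH,GS}.
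\begin{enumerate}[label=\textup{(R\arabic*)}]
\item The degree of \(\alpha\) on the closure of a nontrivial orbit \(\CC^*\cdot p\) is the level of \(p_+\) minus the level of \(p_-\).
\item For a regular value \(x\), one has \(Y_x=U_x/\CC^*\), where \(U_x=\{p:\mu(p_-)<x<\mu(p_+)\}\). Under the isomorphism \(H^2_{S^1}(U_x,\RR)=H^2(Y_x,\RR)\), the class \(\omega_x\) is the restriction of \(\widetilde\alpha-xu\).
\item If \((0,x]\) contains no critical value, then \(Y_x=S\) and \(\omega_x=(\alpha-xS)|_S\).
\end{enumerate}

\subsection{A weighted scalar curvature inequality}

\begin{lemma}\label{lem:weighted}
If \(\omega\in\alpha\) is \(S^1\)-invariant and \(0<c<\max\mu\), then
\[
\int_X(c-\mu)_+\Scal(\omega)\,\omega^n\leq2\pi n\,Q_\alpha(c).
\]
\end{lemma}

\begin{proof}
By continuity, we may assume that \(c\) is a regular value. Set
\[
\rho:=\frac{\Ric(\omega)}{2\pi},
\qquad
h:=-\frac{\Delta\mu}{2\pi},
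\qquad
\Delta:=\operatorname{tr}_\omega\ddbar.
\]
Then \(\iota_\xi\rho=-dh\), the form \(\rho+h\) represents the equivariant first Chern class, and \(h=-1\) on \(S\).

Outside the fixed locus, let \(\theta=\langle\xi,\cdot\rangle/|\xi|^2\). The form \(\rho-d(h\theta)\) is closed and basic. On a regular level set, \(TX\) is equivariantly the sum of the pullback of \(TY_x\) and the trivial line spanned by \(\xi\). Hence \(\rho-d(h\theta)\) represents \(c_1(Y_x)\) there.

Every top-degree form \(\Psi\) satisfies \(\Psi=\theta\wedge\iota_\xi\Psi\). Applying this to \(\omega^n\), \(\rho\wedge\omega^m\) and \(d\theta\wedge\omega^m\) gives
\begin{align*}
\omega^n&=n\,d\mu\wedge\theta\wedge\omega^m,\\
\rho\wedge\omega^m&=d(h\theta\wedge\omega^m)+m\,d\mu\wedge\theta\wedge\bigl(\rho-d(h\theta)\bigr)\wedge\omega^{m-1}.
\end{align*}
Multiply the second identity by \(c-\mu\) and integrate over \(\{\varepsilon\leq\mu\leq c\}\), with \(\varepsilon>0\) small. A fixed divisor is an extremum of \(\mu\), so the fixed components in this region have real codimension at least four. At distance \(r\) from them, \(|\theta|=O(r^{-1})\) and \(|d\theta|=O(r^{-2})\). Thus all terms are integrable, and these components contribute nothing to Stokes' formula. We obtain
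\begin{align*}
\int_{\{\varepsilon\leq\mu\leq c\}}(c-\mu)\,\rho\wedge\omega^m
={}&\frac1n\int_{\{\varepsilon\leq\mu\leq c\}}h\,\omega^n
-(c-\varepsilon)\int_{\{\mu=\varepsilon\}}h\,\theta\wedge\omega^m\\
&+m\int_\varepsilon^c(c-x)\,c_1(Y_x)\cdot\omega_x^{m-1}\,dx.
\end{align*}
As \(\varepsilon\to0\), the integral over \(\{\mu=\varepsilon\}\) tends to \(-v(0)\). Therefore
\[
\frac1{2\pi n}\int_X(c-\mu)_+\Scal(\omega)\,\omega^n
=Q_\alpha(c)-\frac1{2\pi n}\int_{\{\mu\leq c\}}\Delta\mu\;\omega^n.
\]
The last integral is nonnegative by the divergence theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let \(\kappa>0\) satisfy \(\Scal(\omega)>-\kappa\). Give \(\PP^1\) the round metric of area \(t=4\pi/\kappa\), whose scalar curvature is \(\kappa\). The product metric on \(X\times\PP^1\) is PSC. By Corollary~\ref{cor:invariant}, its class \(\alpha'\) contains a PSC metric that is invariant under the circle acting on the first factor. Lemma~\ref{lem:weighted} gives \(Q_{\alpha'}(c)>0\).

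The reduced spaces of the product are \(Y_x\times\PP^1\), with class \(\omega_x+t\,[\mathrm{pt}]\). Substituting in \eqref{eq:Q},
\[
0<\frac{Q_{\alpha'}(c)}{(m+1)\,t}=Q_\alpha(c)+\frac{\kappa}{2\pi}\int_0^c(c-x)\,v(x)\,dx.
\]
This holds for every \(\kappa>\max\{0,-\min_X\Scal(\omega)\}\). Since \(Q_\alpha(c)<0\), the assertion follows.
\end{proof}

\section{Construction of the manifold}
\label{sec:construction}

In this section, we construct \(X\) and prove that it is projective. From now on,
\[
n\geq3,\qquad m=n-1,\qquad d=2n+5,\qquad k=2d+6.
\]

\subsection{Blowing up inside the source}

Let \(\CC^*\) act on \(\CC^n\subset\PP^n\) by scaling, and let \(X_0=\Bl_0\PP^n\). Its fixed components are the exceptional divisor \(S_0=\PP^m\), which is the source, and the hyperplane at infinity \(T\). Let \(H\) be the hyperplane class of \(S_0\).

Suppose that \(X_{i-1}\) has been constructed, with source \(S_{i-1}\). For a proper submanifold \(Z_i\subset S_{i-1}\), let \(X_i=\Bl_{Z_i}X_{i-1}\), with exceptional divisor \(F_i\). The strict transform \(S_i=\Bl_{Z_i}S_{i-1}\) is the new source. Put \(B_i=F_i\cap S_i\). When \(Z_i\) is a divisor of \(S_{i-1}\), we have \(S_i=S_{i-1}\) and \(B_i=Z_i\). We use the same letters for total transforms at later stages, except that the total transform of \(S_0\) is called \(F_0\). Thus, on \(X_i\),
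\begin{equation}\label{eq:conormal}
F_0=S_i+F_1+\dots+F_i,
\qquad
e_i:=-S_i|_{S_i}=H+B_1+\dots+B_i.
\end{equation}

The action on \(X_i\) is semi-free. The \(i\)-th step creates one new fixed locus \(Z_i'\cong Z_i\), namely the section of \(F_i\to Z_i\) given by the direction normal to \(S_{i-1}\). It is disjoint from \(S_i\), so later steps leave it unchanged. Inspecting each blow-up gives the following two properties of \(X_k\).
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item The fixed loci are \(S_k,Z_k',\dots,Z_1',T\). Every nontrivial orbit runs from one member of this list to a later one.
\item Each point of \(Z_{i+1}\cap B_i\) determines an orbit from \(Z_{i+1}'\) to \(Z_i'\). Its closure is the strict transform of the line in \(F_i\) joining that point to \(Z_i'\).
\end{enumerate}

Every class in \(H^2(X_k,\RR)\) has the form
\begin{equation}\label{eq:class}
\alpha=bT-aF_0-\sum_{i=1}^kc_iF_i,
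\qquad\text{and then}\qquad
\alpha|_{S_k}=aH-\sum_{i=1}^kc_iB_i.
\end{equation}
If \(Z_i\) is disconnected, \(c_i\) stands for one coefficient per component. By (R1), the level of \(Z_i'\) is \(c_i\) and the level of \(T\) is \(b-a\). Since \(F_i|_{Z_i'}=-e_{i-1}|_{Z_i}\), when the \(c_i\) are constants we also have
\begin{equation}\label{eq:restriction}
\alpha|_{Z_i'}=\gamma(c_i)|_{Z_i},
\qquad
\gamma(x):=(a+x)H-\sum_j(c_j-x)_+B_j,
\end{equation}
provided that \(c_1>\dots>c_k>0\).

\subsection{The centers}

Choose two smooth hypersurfaces of degree \(d\) in \(\PP^m\) that meet transversally, along \(V\). Choose a line \(\Sigma\) that avoids \(V\) and meets the first hypersurface in \(d\) distinct points. Let \(P_1,P_2\) be two of these points. The centers are as follows.
\begin{itemize}
\item \(Z_1=V\). Then \(S_1=\Bl_V\PP^m\subset\PP^m\times\PP^1\), and \(E:=B_1\cong V\times\PP^1\). The strict transform \(D\) of the first hypersurface is a fiber of \(S_1\to\PP^1\), of class \(dH-E\).
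\item \(Z_2=D\) and \(Z_3=D\). Then \(S_3=S_1\) and \(e_3=(2d+1)H-E\). We continue to write \(\Sigma\) for the line in \(S_3\).
\item \(Z_4=\{P_1,P_2\}\subset D\). Write \(B_4=E_1+E_2\).
\item \(Z_5\) is the strict transform of \(\Sigma\). Its normal bundle in \(S_4\) is \(\mathcal O(-1)^{m-1}\), so \(G:=B_5\cong\PP^1\times\PP^{m-2}\).
\item \(Z_i=G\) for \(6\leq i\leq k\).
\end{itemize}
Put \(X^+=X_k\) and \(S^+=S_k\). Notice that every component of \(Z_{i+1}\) meets every component of \(B_i\).

Let \(\ell\) be a curve \(\PP^1\times\{\mathrm{pt}\}\) in \(G\). It maps isomorphically onto \(\Sigma\), and \(G\cdot\ell=-1\) in \(S^+\). Hence
\begin{equation}\label{eq:degrees}
e_i\cdot\ell=(2d+3)-(i-4)\geq1\quad(4\leq i\leq k),
\qquad
S^+\cdot\ell=-e_k\cdot\ell=-1.
\end{equation}
The normal bundle of \(G\) in \(X^+\) is the sum of the line bundles \(\mathcal O_{S^+}(G)|_G\) and \(\mathcal O(S^+)|_G\). Both have degree \(-1\) on \(\ell\). In particular, \(K_{X^+}\cdot\ell=0\).

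\subsection{The flop}

Let \(W\to X^+\) be the blow-up of \(G\). Its exceptional divisor \(\widehat G\) is the product of \(\PP^1\) with a \(\PP^1\)-bundle \(G^-\) over \(\PP^{m-2}\), and its normal bundle has degree \(-1\) on the first factor. By the Fujiki--Nakano criterion \cite{FN}, we may contract that factor. This gives a morphism \(W\to X\) to a compact complex manifold, with
\[
X\setminus G^-=X^+\setminus G.
\]
We denote a fiber of \(G^-\to\PP^{m-2}\) by \(\ell^-\).

The action descends to \(X\). Its source is the divisor \(S^-\) obtained from \(S^+\) by contracting the curves \(\ell\). There is one new fixed component \(Z_*\cong\PP^{m-2}\), with normal weights \((1,1,-1)\). Each \(\ell^-\) is the closure of an orbit from \(S^-\) to \(Z_*\). Thus the action on \(X\) is semi-free, with a divisor as source.

If \(\beta\) is a divisor class on \(X^+\) and \(\beta^-\) is its strict transform on \(X\), then, after pullback to \(W\),
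\begin{equation}\label{eq:flop}
\beta^-=\beta+(\beta\cdot\ell)\,\widehat G.
\end{equation}
In particular, \(\beta^-\cdot\ell^-=-\beta\cdot\ell\).

\begin{proposition}\label{prop:projective}
The manifold \(X\) is projective. It has a birational morphism \(\pi:X\to\PP^n\) that is an isomorphism over \(\PP^n\setminus\{0\}\).
\end{proposition}

\begin{proof}
We first construct a nef class \(\zeta\) on \(X^+\) that vanishes on \(\NE(X^+)\) exactly along \(\RR_{\geq0}[\ell]\). Fix \(\varepsilon>0\) small, and in \eqref{eq:class} take
\[
c_i=(k+1-i)\varepsilon\quad(5\leq i\leq k),\qquad c_4=1,\quad c_3=2,\quad c_2=3,\quad c_1=5+y.
\]
Here \(\varepsilon\) is chosen so that \(s:=\sum_{i\geq5}c_i<1\), and \(0<y<1\) will be small. Put \(a=5d+2-s\) and \(b=a+7\), and call the resulting class \(\zeta\). Then
\[
\zeta|_{S^+}=(1-s)(H-E_1)+(1-s)(H-E_2)+s(H-E_1-E_2-G)-yE.
\]
The three classes in parentheses define the projections from \(P_1\), from \(P_2\), and from \(\Sigma\). For \(m=2\) the third one is zero. On the blow-up of \(\PP^m\) along \(P_1,P_2\) and \(\Sigma\), the curves contracted by all three projections are exactly the curves \(\ell\). Since \(V\) is disjoint from \(G\), it follows that, for small \(y\), the class \(\zeta|_{S^+}\) is the pullback of an ample class on \(S^-\).

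We claim that \(\zeta\) is ample on the other fixed components. This is clear for \(T\), \(Z_1'\) and \(Z_4'\). By \eqref{eq:restriction}, its restrictions to \(Z_2'\) and \(Z_3'\) come from the classes
\[
(a+3)H-(2+y)E\qquad\text{and}\qquad(a+2-d)H-(2+y)E
\]
on \(S_1\). Both are positive combinations of \(H\) and \(D\), hence ample.

Now let \(i\geq5\). The function \(x\mapsto\gamma(x)\cdot\ell\) vanishes at \(0\), and by \eqref{eq:degrees} it is strictly increasing on \([0,c_4]\). Thus \(\gamma(c_i)\cdot\ell>0\), which settles \(i=5\), and all \(i\geq5\) when \(m=2\). If \(i\geq6\) and \(m\geq3\), the degree of \(\gamma(c_i)\) on a line in the factor \(\PP^{m-2}\) of \(G\) is \(\sum_{5\leq j<i}(c_j-c_i)>0\). This proves the claim.

The levels satisfy \(0<c_k<\dots<c_1<b-a\). By (O1) and (R1), the class \(\zeta\) is positive on every orbit closure. Moreover, (R1) shows that orbit closures represent only finitely many numerical classes. Every curve degenerates under \(\CC^*\) to an invariant effective cycle. Hence \(\NE(X^+)\) is generated by these classes and by the cones of curves of the fixed components. So \(\zeta\) is nef, and it vanishes exactly on \(\RR_{\geq0}[\ell]\), which is therefore an extremal ray.

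The pair \((X^+,\frac12S^+)\) is klt and \((K_{X^+}+\frac12S^+)\cdot\ell<0\). By the contraction theorem \cite[Theorem~3.7]{KM}, the ray is contracted by a morphism \(X^+\to\overline X\) to a normal projective variety. A curve in the ray has negative intersection with \(S^+\), so it lies in \(S^+\). Since it is \(\zeta\)-trivial, it is one of the curves \(\ell\).

Consequently, \(W\to\overline X\) factors through \(X\), and the nontrivial fibers of \(X\to\overline X\) are the curves \(\ell^-\). As \(S^-\cdot\ell^-=1\), the divisor \(S^-\) is relatively ample, and \(X\) is projective. Finally, \(X^+\to\PP^n\) contracts \(G\), so it factors through \(\overline X\). This gives \(\pi\).
\end{proof}

\section{The obstruction in every K\"ahler class}
\label{sec:classes}

In this section, \(\alpha^-\) is an arbitrary K\"ahler class on \(X\). Since \(X\) is rational, \(\alpha^-\) is the strict transform of a class \(\alpha\) of the form \eqref{eq:class}. The coefficient \(c_4\) consists of two numbers \(c_{4,1},c_{4,2}\). If \(m=2\), then \(c_1\) consists of \(d^2\) numbers. Inequalities involving these coefficients are meant for every component.

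We use the notation of Section~\ref{sec:circle} for \((X,\alpha^-)\). The lifts of \(\alpha\) and \(\alpha^-\) agree on \(X^+\setminus G\), so \(\mu=c_i\) on \(Z_i'\). On \(Z_*\), the value of \(\mu\) is
\[
c_*:=\alpha^-\cdot\ell^-=-\alpha\cdot\ell.
\]

\subsection{Constraints on the class}

Let \(\alpha_3=bT-aF_0-c_1F_1-c_2F_2-c_3F_3\), a class on \(X_3\). On \(S_3=\Bl_V\PP^m\), set
\begin{equation}\label{eq:beta}
\beta_x:=\alpha_3|_{S_3}+x\,e_3=\lambda(x)H-y(x)E.
\end{equation}
The formula for \(e_3\) gives
\begin{equation}\label{eq:slopes}
\lambda(x)=\lambda(0)+(2d+1)x,
\qquad
y(x)=y(0)+x.
\end{equation}
For \(m=2\), there is one function \(y\) for each component of \(E\). For \(m\geq3\), the divisor \(E\) is connected, and we also write
\[
\beta_x=\eta(x)H+y(x)D,
\qquad
\eta(x):=\lambda(x)-d\,y(x)=\eta(0)+(d+1)x.
\]

\begin{lemma}\label{lem:constraints}
We have
\[
0<c_*<c_k<\dots<c_2<c_1<\max\mu,
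\qquad
\lambda(0)<2c_3.
\]
Moreover, \(y(0)>0\), and \(\eta(0)>0\) if \(m\geq3\).
\end{lemma}

\begin{proof}
The orbit closures in (O2) avoid \(S^+\), so they are curves in \(X\). Their positive areas give \(c_{i+1}<c_i\). The strict transform of a line in \(F_k\) runs from \(Z_*\) to \(Z_k'\), so \(c_*<c_k\). The curve \(\ell^-\) gives \(c_*>0\), and \(\mu\) is maximal exactly on \(T\).

By \eqref{eq:class},
\[
0>-c_*=\alpha\cdot\ell=\lambda(0)-c_{4,1}-c_{4,2}+\sum_{i\geq5}c_i.
\]
Hence \(\lambda(0)<c_{4,1}+c_{4,2}<2c_3\).

Finally, \(E\) is disjoint from \(\Sigma\), so it is a submanifold of \(S^-\), and \(\alpha^-|_E=\beta_0|_E\) is K\"ahler. On \(E=V\times\PP^1\), this class has degree \(y(0)\) on the second factor. When \(m\geq3\), it restricts to \(\eta(0)H\) on the first.
\end{proof}

The inequality \(\lambda(0)<2c_3\) is the purpose of the flop. For a K\"ahler class on \(X^+\), the sign of \(\alpha\cdot\ell\) is the opposite one, and no such bound holds.

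\subsection{The reduced classes}

\begin{lemma}\label{lem:reduced}
Let \(x=0\), or let \(x\in(0,c_3)\) be a regular value. There is a compact K\"ahler manifold \(\widehat Y\) with bimeromorphic morphisms to \(Y_x\) and to \(S_3\), with the following properties. The morphism \(g:\widehat Y\to S_3\) is an isomorphism over \(S_3\setminus\Sigma\), and the pullback of \(\omega_x\) is
\[
\widehat\omega=g^*\beta_x-\Delta_x,
\]
where \(\Delta_x\) is an effective \(\RR\)-divisor supported in \(g^{-1}(\Sigma)\).
\end{lemma}

\begin{proof}
Suppose first that \(x<c_*\). By (R3), \(Y_x=S^-\) and \(\omega_x=(\alpha^--xS^-)|_{S^-}\). Take \(\widehat Y=S^+\), identified with its strict transform in \(W\), on which \(\widehat G\) restricts to \(G\). Apply \eqref{eq:flop} to \(\alpha-xS^+\), whose degree on \(\ell\) is \(x-c_*\). Together with \eqref{eq:conormal} and \eqref{eq:class}, this gives
\[
\widehat\omega=g^*\beta_x-\sum_{i\geq4}(c_i-x)B_i-(c_*-x)G.
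\]
All the subtracted coefficients are positive by Lemma~\ref{lem:constraints}.

Suppose now that \(c_*<x<c_3\), and take \(\widehat Y=Y_x\). Since \(G^-\) is invariant and \(\mu\leq c_*\) on it, \(U_x\) lies in \(X\setminus G^-=X^+\setminus G\). Let
\[
\mathcal N:=\{p\in X_3:p_-\in S_3\}.
\]
This is the total space of the normal bundle of \(S_3\); denote its projection by \(q\). The components \(Z_3',Z_2',Z_1',T\) have levels greater than \(x\). Hence \(X^+\to X_3\) maps \(U_x\) into \(\mathcal N\), and \(q\) induces a morphism \(g:Y_x\to S_3\). Over \(S_3\setminus\Sigma\), the set \(U_x\) is the complement of the zero section of \(\mathcal N\). So \(g\) is an isomorphism there.

In the equivariant cohomology of \(\mathcal N\), we have \(\widetilde\alpha_3=q^*\beta_0\) and \(-u=[S_3]+q^*e_3\). The total transform of \(S_3\) is \(S^++\sum_{i\geq4}F_i\). Therefore, on the preimage of \(\mathcal N\) in \(X^+\),
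\[
\widetilde\alpha-xu=q^*\beta_x+x[S^+]+\sum_{i\geq4}(x-c_i)[F_i].
\]
Restrict this identity to \(U_x\) and use (R2). The divisor \(S^+\) does not meet \(U_x\). The fixed points of the total transform \(F_i\) lie in \(S^+\), in \(Z_i'\), or in \(Z_j'\) with \(j>i\), so their levels are at most \(c_i\). Hence \(F_i\) does not meet \(U_x\) when \(c_i<x\). For \(i=4\), this argument is applied to each of the two components. The remaining terms have negative coefficients and lie over \(\Sigma\).
\end{proof}

Set
\[
w(x):=\eta(x)^{m-2}\quad\text{if }m\geq3,
\qquad
w(x):=1\quad\text{if }m=2.
\]
This function is positive and nondecreasing on \([0,\infty)\).

\begin{lemma}\label{lem:estimates}
We have \(\lambda(0)>0\) and \(v(0)\leq m\,w(0)\,\lambda(0)^2\). For every regular value \(x\in(0,c_3)\),
\[
c_1(Y_x)\cdot\omega_x^{m-1}\leq-(m-1)\,w(x)\,\bigl(d^2x-n\lambda(x)\bigr).
\]
\end{lemma}

\begin{proof}
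We work on the model of Lemma~\ref{lem:reduced} and omit \(g^*\). The class \(\widehat\omega\) is nef and big. Since \(K_{S_3}=-nH+E\) and \(K_{\widehat Y}-K_{S_3}\) is effective, the projection formula gives
\begin{equation}\label{eq:canonical}
c_1(Y_x)\cdot\omega_x^{m-1}=-K_{\widehat Y}\cdot\widehat\omega^{m-1}
\leq nH\cdot\widehat\omega^{m-1}-E\cdot\widehat\omega^{m-1}.
\end{equation}
The support of \(\Delta_x\) is disjoint from \(E\), so \(E\cdot\widehat\omega^{m-1}=E\cdot\beta_x^{m-1}\). Also, \(y(x)\geq x\) by \eqref{eq:slopes} and Lemma~\ref{lem:constraints}.

If \(m=2\), then \(E\) consists of \(d^2\) curves, and
\[
E\cdot\widehat\omega\geq d^2x,
\qquad
0<H\cdot\widehat\omega\leq H\cdot\beta_x=\lambda(x).
\]
At \(x=0\), the Hodge index theorem gives \(v(0)\leq(H\cdot\widehat\omega)^2\leq\lambda(0)^2\).

If \(m\geq3\), then \(\beta_x=\eta H+yD\) is nef and \(\lambda=\eta+dy>0\). Computing on \(E=V\times\PP^1\), where \(\deg V=d^2\), we get
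\[
E\cdot\beta_x^{m-1}=(m-1)\,d^2\,y\,\eta^{m-2}\geq(m-1)\,w\,d^2x.
\]
The classes \(\beta_x\) and \(\widehat\omega\) are nef and \(\beta_x-\widehat\omega\) is effective. Using \(D^2=0\) and \(D\cdot H^{m-1}=d\), we find
\begin{align*}
H\cdot\widehat\omega^{m-1}&\leq H\cdot\beta_x^{m-1}=\eta^{m-2}\bigl(\eta+(m-1)dy\bigr)\leq(m-1)\,w\,\lambda,\\
\widehat\omega^m&\leq\beta_x^m=\eta^{m-1}(\eta+m\,dy)\leq m\,w\,\lambda^2.
\end{align*}
At \(x=0\), the last line is the bound for \(v(0)\). In both cases, substitution in \eqref{eq:canonical} completes the proof.
\end{proof}

\begin{proposition}\label{prop:negative}
For every K\"ahler class \(\alpha^-\) on \(X\), we have \(Q_{\alpha^-}(c_3)<0\).
\end{proposition}

\begin{proof}
Put \(L=c_3\). By Lemma~\ref{lem:constraints} and \eqref{eq:slopes}, \(\lambda(x)<2L+(2d+1)x\). Since \(d=2n+5\), we have \(d^2-n(2d+1)=9n+25\). Hence
\[
d^2x-n\lambda(x)\geq f(x):=(9n+25)\,x-2nL.
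\]
The function \(f\) is increasing and vanishes at a point \(x_0\in(0,L)\). As \(w\) is nondecreasing, \(w(x)f(x)\geq w(x_0)f(x)\) on \([0,L]\). Therefore
\[
\int_0^L(L-x)\,w(x)f(x)\,dx
\geq w(x_0)\,\frac{3n+25}{6}\,L^3
\geq w(0)\,\frac{3n+25}{6}\,L^3.
\]
Lemma~\ref{lem:estimates} also gives \(v(0)\leq4m\,w(0)L^2\). Inserting these bounds in \eqref{eq:Q}, we conclude that
\[
Q_{\alpha^-}(L)\leq m\,w(0)\,L^3\left(4-(m-1)\,\frac{3n+25}{6}\right)<0.
\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(X\) and \(\pi\) from Proposition~\ref{prop:projective}. The class \(T=\pi^*c_1(\mathcal O(1))\) is nef, so it is a limit of K\"ahler classes. By the projection formula, \(c_1(X)\cdot T^{n-1}=n+1>0\). This proves (i) by continuity.

For any K\"ahler class on \(X\), Lemma~\ref{lem:constraints} gives \(0<c_3<\max\mu\), and Proposition~\ref{prop:negative} shows that Theorem~\ref{thm:obstruction} applies with \(c=c_3\). This proves (ii).
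\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AE}]
Near \(T\), a K\"ahler form on \(X\) has a potential on \(X^\circ\) that is a multiple of \(\log|z|^2\) plus a function smooth across \(T\). Adding \(\ddbar\) of a regularized maximum of \(|z|^2\) and \(1\) gives an asymptotically Euclidean K\"ahler metric on \(X^\circ\).

Suppose that \(\omega\) is such a metric, with potential \(|z|^2+\phi\) at infinity, and that \(\Scal(\omega)\geq0\). Choose a smooth function \(\psi\) on \([0,\infty)\) such that \(s\psi'(s)\) has positive derivative, equals \(s\) for \(s\leq4\), and equals \(Cs/(1+s)\) for large \(s\). This is possible for a large constant \(C\). Then \(\ddbar\psi(|z|^2)\) extends to a K\"ahler form on \(\PP^n\). Let \(\chi\) be a cutoff function equal to \(1\) on \([0,1]\) and to \(0\) on \([2,\infty)\). For large \(R\), define \(\omega_R=\omega\) on \(\{|z|\leq R\}\), and
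\[
\omega_R=\ddbar\Bigl(R^2\psi\bigl(|z|^2/R^2\bigr)+\chi\bigl(|z|/R\bigr)\,\phi\Bigr)
\qquad\text{on }\{|z|\geq R\}.
\]
By the decay of \(\phi\), this is a K\"ahler metric on \(X\), and \(\Scal(\omega_R)\geq-C'R^{-2}\) with \(C'\) independent of \(R\).

The restriction of \([\omega_R]\) to \(X^\circ\) is \([\omega]\), so only the coefficient \(b\) in \eqref{eq:class} depends on \(R\). The proof of Lemma~\ref{lem:reduced} shows that \(Y_x\) and \(\omega_x\) do not depend on \(b\) for \(x<c_3\). By Proposition~\ref{prop:negative} and Theorem~\ref{thm:obstruction}, there is thus a constant \(\sigma>0\), independent of \(R\), with \(\min_X\Scal(\omega_R)\leq-\sigma\). This is impossible for large \(R\).
\end{proof}

\begin{thebibliography}{BDPP13}

\bibitem[AR17]{AR}
V.~Apostolov and Y.~Rollin, \emph{ALE scalar-flat K\"ahler metrics on non-compact weighted projective spaces}, Math. Ann. \textbf{367} (2017); arXiv:1510.02226.

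\bibitem[BDPP13]{BDPP}
S.~Boucksom, J.-P.~Demailly, M.~P\u aun, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[Bro24]{Brown}
G.~M.~Brown, \emph{The sign of scalar curvature on K\"ahler blowups}, preprint, 2024.

\bibitem[DH82]{DH}
J.~J.~Duistermaat and G.~J.~Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. \textbf{69} (1982), 259--268.

\bibitem[FN71]{FN}
A.~Fujiki and S.~Nakano, \emph{Supplement to ``On the inverse of monoidal transformation''}, Publ. Res. Inst. Math. Sci. \textbf{7} (1971/72), 637--644.

\bibitem[GS89]{GS}
V.~Guillemin and S.~Sternberg, \emph{Birational equivalence in the symplectic category}, Invent. Math. \textbf{97} (1989), 485--522.

\bibitem[HS02]{HS}
A.~D.~Hwang and M.~A.~Singer, \emph{A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2285--2325.

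\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[MY26]{MY}
Z.~Miao and B.~Yang, \emph{Scalar curvature of blow-ups of compact K\"ahler manifolds along complex submanifolds}, arXiv:2608.22410.

\bibitem[Ou25]{Ou}
W.~Ou, \emph{A characterization of uniruled compact K\"ahler manifolds}, preprint, 2025.

\bibitem[RT06]{RT}
J.~Ross and R.~Thomas, \emph{An obstruction to the existence of constant scalar curvature K\"ahler metrics}, J. Differential Geom. \textbf{72} (2006), 429--466.

\bibitem[Sha26a]{Sha}
Z.~Sha, \emph{A variational characterization of positive scalar curvature K\"ahler metrics}, arXiv:2608.20023.

\bibitem[Sha26b]{ShaShift}
Z.~Sha, \emph{Positive scalar curvature K\"ahler metrics and shifted \(K\)-stability}, arXiv:2608.20030.

\bibitem[Sha26c]{ShaSurf}
Z.~Sha, \emph{Positive scalar curvature K\"ahler cones on compact complex surfaces}, arXiv:2609.27870.

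\bibitem[SW26a]{SWblow}
Z.~Sha and J.~Wang, \emph{Scalar curvature on K\"ahler blow-ups and systolic inequalities}, arXiv:2608.27433.

\bibitem[SW26b]{SWtotal}
Z.~Sha and J.~Wang, \emph{Uniruledness and the sign of total scalar curvature}, arXiv:2609.26640.

\bibitem[Yau74]{Yau}
S.-T.~Yau, \emph{On the curvature of compact Hermitian manifolds}, Invent. Math. \textbf{25} (1974), 213--239.

\end{thebibliography}

\end{document}
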